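\documentclass[leqno,12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cc}{\mathfrak c}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}

\title{Dense hyperplane arrangements come from number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elekes and T\'oth proved that $n$ points in $\R^d$ have $O(n^d/k^{d+1})$
nondegenerate $k$-rich hyperplanes when $k\le\sqrt n$. We describe the
arrangements that attain this bound up to a constant factor, for large $k$ and
$n/k^2$. After a projective transformation, a positive fraction of the points
and of the hyperplanes have their coordinates in two dual boxes of algebraic
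integers. We then show that the finite configurations forced in such
arrangements are exactly the rational ones. This gives a hyperplane version of
Solymosi's theorem on complete $t$-tuples, in a much stronger form. The proofs
take as input the planar structure theorem conjectured by Solymosi and Tidor,
whose proof was announced recently and has not yet been verified.
\end{abstract}

\section{Introduction}

By the Szemer\'edi--Trotter theorem \cite{SzT}, $n$ points and $m$ lines have
$O((mn)^{2/3}+m+n)$ incidences. Equivalently, for $k\ge2$ there are
\begin{equation}\label{st}
O(n^2/k^3+n/k)
\end{equation}
lines containing at least $k$ of the points. Elekes and T\'oth \cite{ET}
extended this to $\R^d$. If $k\le\sqrt n$, then there are
\begin{equation}\label{et}
O(n^d/k^{d+1})
\end{equation}
$k$-rich hyperplanes whose points are not concentrated on a smaller flat.
Integer grids attain both bounds. The inverse problem asks what else does.

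In the plane, Solymosi \cite{So} showed that an arrangement attaining
(\ref{st}) contains any given number of points in general position that are
pairwise joined by its lines. Suk and Zhou \cite{SZ} extended this to
pseudo-segments. Solymosi conjectured that every finite point-line
configuration is forced in this way \cite[p.~291]{BMP}. Mirzaei and Suk
\cite{MS} proved this for certain grids, but in general it is false
\cite{BF,So2}. Extremal examples over number fields were found by Guth and
Silier \cite{GS} and by Currier \cite{Cu}. Solymosi and Tidor \cite{STi}
enlarged this family and conjectured that it is complete, and they report that
their conjecture has been proved.

A version for hyperplanes was announced in \cite{So}. As far as we know it has
not appeared, and no structural result is known for (\ref{et}) when $d\ge3$.
The aim of this paper is to determine both the global and the local structure
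in every dimension.

\medskip

An \emph{arrangement} consists of a set $P$ of $n$ points and a set $H$ of $m$
hyperplanes in real projective $d$-space, together with a set
$P_h\subset P\cap h$ of exactly $k$ points for every $h\in H$. It is
\emph{$\alpha$-nondegenerate} if no flat of dimension $d-2$ contains more than
$\alpha k$ points of any $P_h$.

Here is the standard example. Let $k=s_1\cdots s_{d-1}$ and let $V$ be large.
Take the integer points $(x_1,\dots,x_{d-1},y)$ with $1\le x_j\le s_j$ and
$0\le y\le dV$, and the hyperplanes
\begin{equation}\label{ex}
y=a_0+a_1x_1+\dots+a_{d-1}x_{d-1}
\end{equation}
with integers $0\le a_0\le V$ and $0\le a_j\le V/s_j$. Then $n$ has order $kV$
and $m\ge V^d/k$, so (\ref{et}) is attained, with $\alpha=1/\min s_j$.

Let $K\subset\R$ be a number field of degree $D$, with ring of integers $\OO$.
For $X>0$ put
\[
\OO(X)=\{a\in\OO:\ |\sigma a|\le X^{1/D}\text{ for every embedding }
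\sigma:K\to\mathbb C\}.
\]
The size of this set has order $X$ if $X\ge1$, and the set is $\{0\}$ if $X<1$.

\begin{theorem}\label{global}
For every $d\ge2$ there is an $\alpha_d>0$, and for every $c>0$ there are a
constant $C=C(d,c)$ and a finite list of real number fields, with the following
property. Suppose that an $\alpha_d$-nondegenerate arrangement satisfies
\[
C\le k\le\sqrt n/C,\qquad m\ge cn^d/k^{d+1}.
\]
Then there are homogeneous coordinates $x_0,\dots,x_d$, a field from the list,
and numbers $X_i,Y_i\ge1$ with
\[
n\le\prod X_i\le Cn,\qquad \prod Y_i\le Cm,\qquad
\frac nk\le X_0Y_0=\dots=X_dY_d\le\frac{Cn}k,
\]
such that the following hold.
\begin{itemize}
\item The set $P'$ of points of $P$ that have coordinates $x_i\in\OO(X_i)$ has
at least $n/C$ elements.
\item At least $m/C$ hyperplanes $h\in H$ have an equation $\sum\xi_ix_i=0$
with $\xi_i\in\OO(Y_i)$, satisfy $|P_h\cap P'|\ge k/C$, and are spanned by
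$P_h\cap P'$.
\end{itemize}
\end{theorem}

Let $\mathcal G_t$ consist of the hyperplanes (\ref{ex}) with integer
coefficients $|a_j|\le t$, and of all their points with
$x_1,\dots,x_{d-1}\in\{0,\dots,t\}$.

\begin{theorem}\label{local}
For all $d\ge2$, $t\ge1$ and $c>0$ there is an $\alpha>0$ such that every
$\alpha$-nondegenerate arrangement with $k\le\alpha\sqrt n$ and
$m\ge cn^d/k^{d+1}$ contains a projective image of $\mathcal G_t$.
\end{theorem}

Nondegeneracy implies $k\ge1/\alpha$, so $k$ is large here too. The number
$\alpha$ has to depend on $t$, because the points of the standard example lie
on $s_1$ hyperplanes.

Call a finite configuration of points and hyperplanes \emph{unavoidable} if for
every $c>0$ there is an $\alpha>0$ such that all arrangements as in
Theorem~\ref{local} contain a configuration with the same incidence graph.

\begin{corollary}\label{cor}
A configuration is unavoidable if and only if it can be realized with rational
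coordinates. In particular, for every $t$, the arrangements in question contain
$t$ points in general position, any $d$ of which span a hyperplane of $H$.
\end{corollary}

The case $d=2$ of Theorem~\ref{global} is essentially the conjecture of
Solymosi and Tidor. We use it as an input, in the form of Theorem~\ref{planar}
below. The proof reported in \cite{STi} is machine-generated and is described
there as not yet verified. We do not reprove it, so the three statements above
depend on it. Their deduction from the planar case is given in full and uses
only long-established results. In particular, Section 3 proves
Theorem~\ref{local} unconditionally for every arrangement that satisfies the
conclusion of Theorem~\ref{global}.

As in \cite{ET}, we project from points of the arrangement. That hypergraph
removal should play a role was suggested in \cite{So}. We use it to glue the
projections together. The cutting used in \cite{So} does not carry over,
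because the points of a hyperplane inside one cell may all lie on a smaller
flat. Our cells are sublattices defined modulo a prime, a device familiar from
the counting of rational points \cite{HB}.

\section{Proof of Theorem \ref{global}}

A \emph{box} over $K$ in a real vector space is a set $B=\sum\OO(X_i)e_i$,
where the $e_i$ form a basis and $X_i\ge1$. Its \emph{volume} is $\prod X_i$.
We write $[B]$ for the set of projective points represented by its nonzero
vectors. The notations $f\ll g$ and $f=O(g)$ have the same meaning, and
$f\asymp g$ means $f\ll g\ll f$.

The proof has two main tools. The first is the part of the planar structure
theorem that concerns the points. In \cite{STi} the examples are written with
progressions generated by a basis with bounded integral structure constants.
Such a progression of size $X$ lies in $\OO(O(X))$ for one of finitely many
fields.

\begin{theorem}[Planar structure theorem, see \cite{STi}]\label{planar}
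For every $c>0$ there are a constant $C$ and a finite list of real number
fields with the following property. Suppose that $n$ points and $m$ lines in
the real projective plane, with $C\sqrt m\le n\le m^2/C$, have at least
$c(mn)^{2/3}$ incidences. Then there is a box $B\subset\R^3$ of volume at most
$Cn$, over a field from the list, such that at least $(mn)^{2/3}/C$ of the
incidences are at points of $[B]$.
\end{theorem}

\begin{theorem}[Hypergraph removal \cite{Go,NRS,RS}]\label{removal}
For $1\le r<s$ and $\epsilon>0$ there is a $\delta>0$ with the following
property. If an $s$-partite $r$-uniform hypergraph with parts of size $n$ has
fewer than $\delta n^s$ cliques with one vertex in each part, then all these
cliques can be destroyed by deleting at most $\epsilon n^r$ edges.
\end{theorem}

The plan is easiest to see for $d=3$. The projections from two typical points
$p_1,p_2\in P$ are extremal planar arrangements, so they give two boxes.
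Projecting once more, from the other point, we get two boxes for the pencil of
planes through $p_1p_2$. We show that these essentially coincide. The two
planar boxes then fit together to form a box in space.

\medskip

We begin with two standard facts from the geometry of numbers; compare
\cite{BV,Sch}. In the next three lemmas, implied constants may depend on the
fields and the dimension.

Let $U$ be a vector space of dimension $r$ over $K$. A \emph{lattice} is a
finitely generated $\OO$-module $L$ that spans $U$. A \emph{norm} will always
mean a norm on $U\otimes_\Q\R$ with
$\|av\|\le\max_\sigma|\sigma a|\cdot\|v\|$ for $a\in K$. Let $L(\rho)$ be the
set of vectors of $L$ of norm at most $\rho$. The \emph{minimum} $\mu_i$ is the
least $\rho$ for which $L(\rho)$ contains $i$ vectors independent over $K$.

\begin{lemma}\label{lattice}
There is a basis $e_1,\dots,e_r$ of $U$ such that for all $\rho>0$
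\[
L(\rho)\subset\sum_i\OO\bigl(C(\rho/\mu_i)^D\bigr)e_i,\qquad
|L(\rho)|\asymp\prod_i\max(1,\rho/\mu_i)^D,
\]
where $C=C(K,r)$. If $L(1)$ spans $U$, then $|L(1)|$ is comparable to the
volume of the unit ball divided by the covolume of $L$.
\end{lemma}

\begin{proof}
Choose $v_i\in L$, independent over $K$, with $\|v_i\|=\mu_i$. Let
$\omega_1,\dots,\omega_D$ be an integral basis of $\OO$. Lattice vectors
shorter than $\mu_i$ have rank at most $(i-1)D$ over $\mathbb Z$, and
$\|\omega_jv_i\|\ll\mu_i$. Hence the ordinary successive minima of $L$ are
comparable to the $\mu_i$, each repeated $D$ times. By Minkowski's second
theorem, the ratio of volume to covolume is $\asymp\prod\mu_i^{-D}$.

The unit ball contains a constant multiple of the cross-polytope with vertices
$\pm\omega_jv_i/\mu_i$. Comparing volumes shows that $\sum\OO v_i$ has index
$N=O(1)$ in $L$. The same comparison, with one pair of vertices replaced by
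$\pm v$, shows that every $v=\sum t_{ij}\omega_jv_i$ in the unit ball has
$|t_{ij}|\ll1/\mu_i$. Taking $e_i=v_i/N$ gives the inclusion and the upper
bound. The integer combinations of the $\omega_jv_i$ give the lower bound.
\end{proof}

In particular, $|L(2\rho)|\ll|L(\rho)|$. If $U$ is the $K$-span of a basis of a
real vector space, then $L(1)$ lies in a box of volume $O(|L(1)|)$.

Given weights $X_1,\dots,X_r>0$ and a nonzero $a\in K^r$, let $\cc(a)$ be the
fractional ideal generated by its coordinates, and put
\[
\|a\|_\sigma=\max_i|\sigma a_i|X_i^{-1/D},\qquad
\mathrm{ht}(a)=\frac{\prod_\sigma\|a\|_\sigma}{\Nm\cc(a)}.
\]
Here $\sigma$ runs over all $D$ embeddings and $\Nm$ is the absolute norm. The
height $\mathrm{ht}(a)$ depends only on the direction of $a$. The set
$\prod\OO(X_i)$ is $L(1)$ for $L=\OO^r$ and the norm
$\max_\sigma\|\cdot\|_\sigma$. Minkowski's first theorem gives a nonzero
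$z\in\cc(a)^{-1}$ with $|\sigma z|\ll\mathrm{ht}(a)^{1/D}/\|a\|_\sigma$ for all
$\sigma$. Thus
\begin{equation}\label{height}
a\text{ is proportional to a vector in }
\prod_i\OO\bigl(C\,\mathrm{ht}(a)X_i\bigr).
\end{equation}

\begin{lemma}\label{section}
Let $X_i>0$, $X=\prod X_i$ and $B=\prod\OO(X_i)\subset K^r$. Let $\xi$ be a
nonzero linear form on $K^r$. If $B\cap\ker\xi$ spans $\ker\xi$ and has at
least $s$ elements, then $\xi$ is proportional to a vector in
$\prod\OO(CX/(sX_i))$.
\end{lemma}

\begin{proof}
Define $\mathrm{ht}(\xi)$ with the weights $1/X_i$, and measure each volume
relative to the lattice in the space concerned. The form $\xi$ maps $\OO^r$
onto $\cc(\xi)$. It maps the unit ball, of volume $\asymp X$, onto a body of
volume $\gg\mathrm{ht}(\xi)$. By Lemma~\ref{lattice}, the section of the ball
by the kernel has volume $\gg s$. For a symmetric convex body, the product of
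these last two volumes is at most a constant times the volume of the body.
Hence $\mathrm{ht}(\xi)\ll X/s$, and (\ref{height}) applies.
\end{proof}

The next lemma is what allows us to glue. A \emph{direction} of a box in $\R^2$
is a line through the origin that contains a nonzero vector of the box.

\begin{lemma}\label{twoboxes}
Let $A,A'\subset\R^2$ be boxes over $K,K'$, each of volume at most $n$.

(i) The directions of $A$ that contain at least $s$ of its vectors, other than
its two axes, contain $O(n/s)$ nonzero vectors of $A$ altogether.

(ii) Let $\eta>0$, and let $n$ be large in terms of $\eta,K,K'$. Suppose that
$A$ and $A'$ have at least $\eta n$ common directions. Then $K=K'$, and after
multiplying $A'$ by a suitable real number the two boxes have the same $K$-span
and the following holds. Outside at most $\eta n$ directions, the ratio of any
two parallel nonzero vectors of $A$ and $A'$ lies in a finite set
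$\Lambda\subset K^*$ that depends only on $K$ and $\eta$.
\end{lemma}

\begin{proof}
Let the sides of $A$ be $X_1\ge X_2$, and those of $A'$ be $X_1',X_2'$.

(i) By Lemma~\ref{section}, such a direction has an equation with nonzero
coefficients in $\OO(CX_2/s)$ and $\OO(CX_1/s)$. So there are $O(n/s^2)$ such
directions. Now sum over the dyadic ranges above $s$.

(ii) Implied constants may now depend on $\eta$. We first compare the fields.
The cross-ratio of four common directions lies in $K\cap K'$. Fix three of
them. In the coordinates of $A$, the cross-ratio with a fourth direction $a$ is
$\xi_1(a)/\xi_2(a)$, where $\xi_1,\xi_2$ are independent linear forms over $K$.
If $K\not\subset K'$, then two distinct embeddings $\sigma,\tau$ of $K$ agree
on $K\cap K'$. Every common direction therefore satisfies
\[
\sigma(\xi_1(a))\,\tau(\xi_2(a))=\tau(\xi_1(a))\,\sigma(\xi_2(a)).
\]
For fixed $a_2\ne0$ this is an equation of degree at most two in the $D$
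rational coordinates of $a_1$. It is not an identity, since the cross-ratio
takes all values in $K$ with at most one exception. So it has
$O(X_1^{1-1/D})$ solutions in $\OO(X_1)$. The number of common directions is
then $O(X_1^{1-1/D}X_2)=O(n^{1-1/(2D)})$, a contradiction. By symmetry $K=K'$.

Let $T$ be the matrix that changes the coordinates of $A$ into those of $A'$.
Parallel vectors with ratio $\lambda$ have coordinate vectors $a,b\in\OO^2$
with
\[
Ta=\lambda b.
\]
Three common directions determine $T$ up to a scalar. So $T$ is proportional to
a matrix over $\OO$ whose entries have all their conjugates bounded by
$n^{O(1)}$. Since the class number is finite, we can scale $A'$ so that $T$ has
entries in $\OO$ and they generate an ideal $\cc(T)$ of bounded norm. The
quotient $\Nm(\det T)/\Nm\cc(T)^2$ is invariant under scaling by $K^*$. Hence
\[
Z:=\Nm(\det T)\le n^{O(1)}.
\]

Use primes for the norms and the height attached to $A'$, and put
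$t_\sigma=\max_{i,j}|\sigma T_{ij}|(X_j/X_i')^{1/D}$. Then
$\|Ta\|'_\sigma\le2t_\sigma$ for $a$ in $A$. For a small $\theta>0$ we discard
two kinds of directions.
\begin{itemize}
\item Those with $\mathrm{ht}(a)<\theta$ or $\mathrm{ht}'(b)<\theta$. By
(\ref{height}) there are $O(1+\theta^2n)$ of them.
\item Those containing a nonzero vector $a$ of $A$ with
$\|Ta\|'_\sigma\le\theta t_\sigma$ for some $\sigma$. For each $\sigma$ these
vectors lie in a norm ball of volume $O(\theta n)$. By Lemma~\ref{lattice},
they are all parallel or there are $O(\theta n)$ of them.
\end{itemize}
Fix $\theta$ so that at most $\eta n/2$ directions are discarded. Vectors of
$A$ have $\|a\|_\sigma\le1$, and likewise for $A'$. So in the remaining
directions $\cc(a)$ and $\cc(b)$ have bounded norm, and $\|b\|'_\sigma\asymp1$.
It follows that
\begin{equation}\label{arch}
|\sigma\lambda|\asymp t_\sigma\quad\text{for every }\sigma.
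\end{equation}

Next we show that $Z=O(1)$. Let $T^*$ be the adjugate of $T$. Then
$T^*b=(\det T/\lambda)a$, so
\begin{equation}\label{ideals}
\cc(Ta)\,\cc(T^*b)=(\det T)\,\cc(a)\,\cc(b).
\end{equation}
Choose one pair $a,b$ in each remaining common direction. One of the two
integral ideals on the left has norm at least $Z^{1/2}$. The two cases are
symmetric, so assume that for at least half of the pairs it is
$\mathfrak g=\cc(Ta)$. By the divisor bound there are $O_\gamma(Z^\gamma)$
possibilities for $\mathfrak g$, for any $\gamma>0$. For each of them, the
lattice $\{a\in\OO^2:Ta\equiv0\bmod\mathfrak g\}$ has index at least
$\Nm\mathfrak g/\Nm\cc(T)\gg Z^{1/2}$. By Lemma~\ref{lattice} it contains
$O(1+nZ^{-1/2})$ pairwise nonparallel vectors of $A$. Therefore
\[
n\ll_\gamma Z^\gamma(1+nZ^{-1/2}).
\]
Since $Z\le n^{O(1)}$, a small $\gamma$ gives $Z=O(1)$.

By (\ref{ideals}), the ideal $(\lambda)=\cc(Ta)\cc(b)^{-1}$ now belongs to a
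fixed finite set, for every pair in a remaining direction. Together with
(\ref{arch}), this shows that the quotient of any two such ratios $\lambda$ has
a bounded denominator and bounded conjugates. There are only finitely many such
elements of $K$. Multiplying $A'$ by one of the ratios finishes the proof.
\end{proof}

We also need a form of Beck's theorem \cite{Be}.

\begin{lemma}\label{beck}
For $r\ge1$ and $\epsilon>0$ there are $R$ and $\alpha>0$ with the following
property. Suppose that $k$ points are given in a real projective space, and no
flat of dimension less than $r$ contains more than $\alpha k$ of them. Then all
but $\epsilon k^r$ of the $r$-tuples are independent and span a flat that
contains at most $R$ of the points.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. For $r\ge2$, let $R_1$ be given by the case $r-1$
with $\epsilon/4$. It is enough to consider the tuples $(G,x,y)$ for which both
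$(G,x)$ and $(G,y)$ satisfy the conclusion with $R_1$. Fix $G$ and project from
its span. The images $\bar x,\bar y$ have at most $R_1$ preimages each, and no
line contains more than $\alpha k$ images.

Let $s>R_1$. The bound (\ref{st}) holds in any dimension, by generic
projection. So there are $O(R_1^2(k^2/s+\alpha k^2))$ pairs $x,y$ for which
$\bar x=\bar y$ or the line $\bar x\bar y$ contains more than $s$ images. At
most $k/s^2$ images have more than $s^2$ preimages. Such an image and $x$
determine a line, so at most $(k/s^2)\cdot k\cdot sR_1$ of the other pairs have
such an image on their line. The remaining tuples are independent and span
flats with at most $s^3+R_1$ points. Take $s$ large and $\alpha$ small.
\end{proof}

We can now prove Theorem~\ref{global}. Implied constants depend on $d$, $c$ and
the parameters already fixed. The numbers $k$ and $n/k^2$ are large in terms of
all these parameters.

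\medskip\noindent\emph{Projections.}
A $(d-1)$-tuple in $P_h$ is \emph{light in $h$} if it is independent and its
span contains at most $R$ points of $P_h$. A \emph{sample}
\[
(h;\ p_1,\dots,p_{d-1},\ z_1,\dots,z_{d-1})
\]
consists of a uniformly random $h\in H$ and $2d-2$ independent uniformly random
points of $P_h$. By Lemma~\ref{beck} we can choose $\alpha_d$ and $R$,
depending only on $d$, so that with probability at least $0.9$ every $d-1$ of
the sampled points form a light tuple.

For an independent set $F$ of $d-2$ points of $P$, the \emph{link} of $F$ is
the following arrangement in the projective plane of
$\R^{d+1}/\langle F\rangle$. Its points are the images $\bar z$ of the points
$z\in P$ outside the span of $F$. Its lines are the images of those $h$ in
which $F$ extends to a light tuple in at least $4^{-d}k/10$ ways. Each such
line contains $\gg k$ points of the link. By (\ref{st}), every link has at most
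$M$ lines, for some $M\asymp n^2/k^3$.

Call a sample \emph{admissible} if all its $(d-1)$-tuples are light and $h$
gives a line in the link of every $d-2$ of its points. This has probability at
least $0.8$. Counting the pairs $(F,h)$ gives $mk^{d-2}\ll n^{d-2}M$, so
\[
m\asymp n^d/k^{d+1}.
\]

An admissible sample \emph{uses} the incidence between $\bar z$ and $h$ in the
link of $F$ if $z$ and the points of $F$ are among its points. On each line of
a link at most $k$ incidences can be used. By lightness, a given incidence is
used with probability $O(1/(mk^{d-1}))=O(k^2/n^d)$. There are at most $n^{d-2}$
links, so we have two rules for discarding samples.
\begin{itemize}
\item[(a)] If at most $\epsilon n^2/k^2$ incidences are selected in each link,
then one of them is used with probability $O(\epsilon)$.
\item[(b)] If at most $\epsilon n^{d-1}$ points are selected in all links
together, then an incidence at one of them is used with probability
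$O(\epsilon^{2/3})$.
\end{itemize}
For (b), suppose that $s_F$ points are selected in the link of $F$. By the
Szemer\'edi--Trotter theorem and concavity, their number of incidences is at
most a constant times
\[
\sum_F\bigl((s_FM)^{2/3}+s_F+M\bigr)\ll
\Bigl(\epsilon^{2/3}+\frac{k^2}n+\frac1k\Bigr)\frac{n^d}{k^2}.
\]

\medskip\noindent\emph{Boxes in the links.}
Fix a small $\epsilon>0$. In each link, apply Theorem~\ref{planar} repeatedly
to the points not yet covered, after adding generic points and lines to bring
their numbers up to $n$ and $M$. We get at most $J=O(1)$ boxes, over fields
from a fixed finite list, such that the points outside them have at most
$\epsilon n^2/k^2$ incidences. We may assume that the boxes have volume
$\asymp n$. By (a), we can discard the samples that use an uncovered point.

Let $B$ be one of these boxes, with sides $X_0,X_1,X_2$, and let $\theta>0$ be
small. Call a line of the link \emph{$B$-rich} if it contains at least
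$\theta k$ points of $[B]$. Call a point of the link \emph{$B$-rich} if it lies
on at least $\theta n/k^2$ such lines. By Lemma~\ref{section}, the $B$-rich
lines have equations in a set $\prod\OO(Y_i)$ with $Y_i\asymp_\theta n/(kX_i)$.
Apply the same lemma to this set. It shows that the $B$-rich points have
coordinates in a box $B^+\supset B$ with sides
\[
O_\theta\Bigl(\frac{Y_0Y_1Y_2}{(n/k^2)Y_i}\Bigr)=O_\theta(X_i).
\]

There are at most $\theta kM$ incidences between $[B]$ and lines that are not
$B$-rich. There are at most $\theta n^2/k^2$ incidences between $B$-rich lines
and points that are not $B$-rich. Choose $\theta$ so that $J\theta$ is small,
and discard by (a) the samples that use such an incidence. If one point of a
remaining sample projects into $[B]$, then $h$ is $B$-rich, and so all its
points outside $F$ project into $[B^+]$. From now on the boxes of a link are
the enlarged boxes $B^+$.

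Call a point of a link \emph{ordinary} if
\begin{itemize}
\item it has at most $R'$ preimages in $P$;
\item it is represented by at most $R'$ vectors of $B-B$, for each box $B$ of
the link;
\item no line through it contains more than $n/\sqrt k$ points of the link.
\end{itemize}
Only $O(n/R')$ points of a link violate the first two conditions, so (b)
applies to them if $R'$ is a large constant. By (\ref{st}), $O(\sqrt k)$ lines
contain more than $n/\sqrt k$ points. The points on these lines have
$O(\sqrt k(M+k))=O(k^{-1/2}n^2/k^2)$ incidences that can be used, so (a)
applies to them. We discard the samples that use a point which is not ordinary.

Finally, call a $(d-1)$-tuple \emph{popular} if it is light in at least
$\epsilon n/k^2$ hyperplanes. The probability that $(z_1,\dots,z_{d-1})$ is
light in $h$ but not popular is at most
$n^{d-1}(\epsilon n/k^2)/(mk^{d-1})=O(\epsilon)$. We discard these samples too.
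With suitable constants, the remaining samples have probability at least $1/2$.

\medskip\noindent\emph{Removal.}
Let $F_i=\{p_j:j\ne i\}$ for $1\le i\le d-1$. Number the boxes in each link.
There are numbers $j_1,\dots,j_{d-1}$ and a set $\mathcal T$ of remaining
samples, of probability $\gg1$, with this property: for each $i$, all sampled
points outside $F_i$ project into box number $j_i$ of the link of $F_i$.

Form a $(d-1)$-uniform hypergraph whose $2d-2$ parts are copies of $P$, one for
each position in a sample. Its edges are the $(d-1)$-subtuples of the samples
in $\mathcal T$. Every such sample gives a clique. An edge determines a point
in a link, and every sample containing the edge uses that point. So by (b),
deleting $\epsilon'n^{d-1}$ edges cannot destroy all cliques if $\epsilon'$ is
a small constant. By Theorem~\ref{removal} there are at least
$\delta n^{2d-2}$ cliques, where $\delta\gg1$. These cliques need not lie in a
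hyperplane, and this is the purpose of the step.

Fix $p_1,\dots,p_{d-1}$ that extend to at least $\delta n^{d-1}$ cliques. Let
$Q$ be the set of the points $z_j$ that occur in these cliques, and let $B_i$
be box number $j_i$ in the link of $F_i$. Every edge comes from a sample in
$\mathcal T$, so the following hold.
\begin{itemize}
\item The points $p_1,\dots,p_{d-1}$ are independent.
\item In the link of $F_i$, the images of $p_i$ and of all points of $Q$ are
ordinary and lie in $[B_i]$.
\item $Q$ contains at least $\delta n^{d-1}$ popular tuples. In particular
$|Q|\ge\delta n$.
\end{itemize}

\medskip\noindent\emph{Gluing.}
Let $V=\R^{d+1}/\langle p_1,\dots,p_{d-1}\rangle$, a space of dimension two,
and let $\pi_i:\R^{d+1}/\langle F_i\rangle\to V$ be the projection. Write
$B_i=L_i(1)$, and give the lattice $\pi_iL_i$ the quotient norm. The kernel of
$\pi_i$ is spanned by a vector of $B_i$. By subtracting algebraic integer
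multiples of this vector, we can lift every element of $(\pi_iL_i)(1)$ to
$L_i(O(1))$. By Lemma~\ref{lattice}, $\pi_iB_i$ therefore lies in a box
$A_i\subset V$ of volume $O(n)$. This box is over the same field as $B_i$, and
it has the same span over that field as $\pi_iL_i$.

For $z\in Q$ choose $u_i(z)\in B_i$ representing its image, and put
$a_i(z)=\pi_iu_i(z)\in A_i$. By the first two conditions on ordinary points,
the map $a_i$ is $O(1)$-to-one. We ignore the $O(1)$ points with $a_1(z)=0$.
For the other points, the vectors $a_1(z),\dots,a_{d-1}(z)$ are nonzero and
have a common direction. By the third condition, each direction comes from
$O(n/\sqrt k)$ points of $Q$. Lemma~\ref{twoboxes}(i), with $s=\eta^{-1/2}$,
now shows that any $\eta n$ directions come from
\[
O(n/\sqrt k+\sqrt\eta\,n)
\]
points of $Q$. Choose the constant $\eta$ so that this is less than
$\delta n/(2d^2)$. Then $A_1$ and $A_i$ have more than $\eta n$ common
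directions.

Apply Lemma~\ref{twoboxes}(ii) to $A_1$ and $A_i$ for each $i\ge2$, and scale
$B_i$ together with $A_i$. All the boxes are over one field $K$, and all the
$A_i$ have the same $K$-span. Moreover, there is a set $Q'\subset Q$ with
$|Q\setminus Q'|\le\delta n/(2d)$ such that
\[
a_1(z)=\lambda_i(z)a_i(z),\qquad\lambda_i(z)\in\Lambda\qquad(z\in Q'),
\]
where $\Lambda\subset K^*$ is a fixed finite set. The set $Q'$ still contains
at least $\delta n^{d-1}/2$ popular tuples.

Since the $p_i$ are independent, a vector in $\R^{d+1}$ is the same thing as a
choice of one vector in each space $\R^{d+1}/\langle F_i\rangle$, all with the
same image in $V$. Let $L$ consist of the vectors whose $i$th image lies in
$L_i$ for every $i$. Let its norm be the maximum of the norms of these images.
Then $L$ is a lattice in the $K$-span of a basis of $\R^{d+1}$. To obtain this
basis, lift a basis of $A_1$ to the $K$-span of every $B_i$, and add for each
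$i$ a vector of $B_i$ spanning $\ker\pi_i$.

For a vector of $L(1)$ there are $O(n)$ choices of its image in $B_1$. This
fixes its image in $V$. As $\bar p_i$ is ordinary, only $O(1)$ choices remain
in each of the other $B_i$. Hence $|L(1)|\ll n$.

Let $N$ be a fixed positive integer with $N\Lambda\subset\OO$. Represent
$z\in Q'$ by the vector whose first image is $Nu_1(z)$. Its $i$th image is
$N\lambda_i(z)u_i(z)$, so it lies in $L(O(1))$. By Lemma~\ref{lattice}, there
is a box $B=\sum_{i=0}^d\OO(X_i)e_i$ of volume $X\ll n$ with $Q'\subset[B]$. We
enlarge it so that $X\ge n$.

\medskip\noindent\emph{The hyperplanes.}
The popular tuples of $Q'$ give $\gg n^{d-1}\cdot n/k^2\asymp mk^{d-1}$ pairs
consisting of a hyperplane $h$ and a tuple in $[B]$ that is light in $h$. So
$\gg m$ hyperplanes contain $\gg k^{d-1}$ such tuples each. For these
hyperplanes $|P_h\cap[B]|\gg k$. This is more than $R$, so $P_h\cap[B]$ does
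not lie in the span of a light tuple, and hence it spans $h$. By
Lemma~\ref{section}, these hyperplanes have equations in $\prod\OO(Y_i)$, where
$Y_i=C_1X/(kX_i)$ for a constant $C_1\ge1$. Note that
$\prod Y_i\asymp n^d/k^{d+1}\asymp m$.

It remains to check that $Y_i\ge1$. Suppose that $Y_i<1$. Then all these
hyperplanes contain $e_i$. Each is spanned by $e_i$ and $d-1$ vectors of $B$
whose $i$th coordinate is zero, and there are only $O(X/X_i)=O(k)$ such
vectors. So $m\ll k^{d-1}$. This contradicts $m\ge c(n/k^2)^dk^{d-1}$, and
Theorem~\ref{global} is proved.\qed

\section{Proof of Theorem \ref{local}}

The tool here is the multidimensional Szemer\'edi theorem. We use it twice,
first to find a grid inside each hyperplane, and then to move the hyperplane.

\begin{theorem}[Furstenberg and Katznelson \cite{FK}]\label{fk}
For all $r,t\ge1$ and $\delta>0$, if $N$ is large enough then every subset of
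$\{0,\dots,N-1\}^r$ of density at least $\delta$ contains a set
$x+u\{0,\dots,t\}^r$, where $u$ is a positive integer.
\end{theorem}

Take the coordinates given by Theorem~\ref{global}. Let $L=\OO^{d+1}$, normed
so that $L(1)=\prod\OO(X_i)$. We consider only the $\gg m$ hyperplanes given by
that theorem. For each of them let $L_h=L\cap h$, and let $S_h\subset L_h(1)$
contain one representative of each point of $P_h\cap P'$. Thus $|S_h|\gg k$.

We will choose a small $\epsilon>0$ in terms of $d,c,t$, and then $\alpha$ in
terms of $\epsilon$. Implied constants depend only on $d$ and $c$ unless
indicated otherwise.

\medskip\noindent\emph{The lattice in a hyperplane.}
By Lemma~\ref{section}, the hyperplanes with $|L_h(1)|\ge sk$ have equations in
$\prod\OO(O(Y_i/s))$, so there are $O(1+m/s)$ of them. Discarding them for a
large constant $s$, we may assume that
\[
|L_h(1)|\asymp k.
\]

Let $\mu_1\le\dots\le\mu_d\le1$ be the minima of $L_h$. In the basis of
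Lemma~\ref{lattice}, the last two coordinates take $O(\mu_{d-1}^{-2D})$ values
on $L_h(1)$. Fixing them confines a point to a flat of dimension $d-2$. By
nondegeneracy, $k\ll\alpha k\mu_{d-1}^{-2D}$. So $\mu_{d-1}\le\epsilon^4$ if
$\alpha$ is small enough.

If $\mu_d>\epsilon^2$, put $r=d-1$ and $\rho=\epsilon^2$. Otherwise put $r=d$
and $\rho=\epsilon$. In both cases $L_h(\rho^2)$ and $L_h(\rho)$ span the same
space $E_h$, of dimension $r$. If $r=d-1$, we remove from $S_h$ the at most
$\alpha k$ vectors in $E_h$.

\medskip\noindent\emph{Cutting modulo a prime.}
By the prime ideal theorem, $\OO$ has a prime ideal $\qq$ whose norm $q$ lies
between $\epsilon^{4Dd}k$ and $2\epsilon^{4Dd}k$. Then $q$ is large, $q\le k$,
and $|L_h(\rho^2)|\gg q$ by Lemma~\ref{lattice}.

By Minkowski's theorem, $\qq^{-1}$ has a nonzero element whose conjugates are
all $O(q^{-1/D})$. Multiplying by it and using Lemma~\ref{lattice}, we get, for
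every $s>0$,
\begin{equation}\label{zero}
|(\qq L_h)(s)|\ll1+\frac{|L_h(s)|}q,\qquad
|(\qq L)(1)|\ll\prod_i\max\Bigl(1,\frac{X_i}q\Bigr)\ll\frac n{q^2}.
\end{equation}
The last step uses $X_i\le X_iY_i\ll n/k$. We remove from $S_h$ the $O(k/q)$
vectors in $\qq L_h$. Still $|S_h|\gg k$.

The reduction of $L_h$ modulo $\qq$ is a subspace of dimension $d$ in
$L/\qq L=\mathbb F_q^{d+1}$. Let $W$ be a uniformly random subspace of
dimension $d-1$ in it. Let $L_W$ consist of the vectors of $L$ that reduce into
$W$, and put $\Gamma=L_W\cap h$. Then $L_W$ has index $q^2$ in $L$, and
$\Gamma$ has index $q$ in $L_h$. A nonzero vector in the reduction of $L_h$
lies in $W$ with probability between $1/(2q)$ and $1/q$. Two independent
vectors lie in $W$ with probability at most $1/q^2$.

\begin{lemma}\label{cell}
For each $h$, with probability $\gg1$ we have
\[
|S_h\cap\Gamma|\gg\frac kq,\qquad|\Gamma(2)|\ll\frac kq,\qquad
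|\Gamma(\rho^2)|\ll\frac{|L_h(\rho^2)|}q,\qquad|L_W(1)|\ll\frac n{q^2}.
\]
\end{lemma}

\begin{proof}
Fix $v\in S_h$. The vectors of $S_h$ parallel to $v$ modulo $\qq$ lie in
$L'(1)$, where $L'=\OO v+\qq L_h$. Let $E$ be the span of $L'(1)$. If
$\dim E=1$, then $v$ is the only such vector. Otherwise $L'\cap E$ has index
$q^{\dim E-1}\ge q$ in $L\cap E$. The last statement of Lemma~\ref{lattice}
then gives $|L'(1)|\ll|(L\cap E)(1)|/q\ll k/q$.

So $|S_h\cap\Gamma|$ has mean $\asymp k/q$ and second moment $O(k^2/q^2)$. By
the Paley--Zygmund inequality, the first estimate holds with probability
$\gg1$. By Markov's inequality, it is enough to prove the other three in
expectation. For the second and the third this follows from (\ref{zero}).

For the fourth, let $\xi\in\prod\OO(Y_i)$ be the equation of $h$. Every
$w\in L_W(1)$ has $\xi(w)\in\qq\cap\OO(O(n/k))$. This set has $O(n/(kq))$
elements, and $\xi$ takes each value at most $|L_h(2)|\ll k$ times on $L(1)$.
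So only $O(n/q)$ vectors can occur. Each of them that is nonzero modulo $\qq$
lies in $L_W$ with probability at most $1/q$. The others are counted in
(\ref{zero}).
\end{proof}

Call $(h,W)$ \emph{good} if the four estimates hold.

\begin{lemma}\label{frame}
If $\epsilon$ is small enough and $(h,W)$ is good, then $h$ has a basis
$v_0,\dots,v_{d-1}\in\Gamma(1)$ such that
\[
v_0+x_1v_1+\dots+x_{d-1}v_{d-1}\in S_h\quad\text{for all }
x_j\in\{0,\dots,t\}.
\]
\end{lemma}

\begin{proof}
By pigeonholing the cosets of $\Gamma$, and then by Lemma~\ref{lattice},
\[
|\Gamma(\rho)|\ge\frac{|L_h(\rho/2)|}q\gg
\rho^{-rD}\frac{|L_h(\rho^2)|}q\gg\rho^{-rD}|\Gamma(\rho^2)|.
\]
If $\Gamma(\rho)$ had rank less than $r$ over $K$, the same lemma would give
$|\Gamma(\rho)|\ll\rho^{-(r-1)D}|\Gamma(\rho^2)|$. This is impossible for small
$\epsilon$. So $\Gamma(\rho)$ contains a basis $w_1,\dots,w_r$ of $E_h$.

Let $N=\lfloor1/(d\epsilon)\rfloor$. The grid
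$G=\{\sum x_jw_j:0\le x_j<N\}$ lies in $\Gamma(1)$. Averaging over the
translates $v+G$ with $v\in\Gamma(2)$, we find one in which $S_h$ has density
at least $|S_h\cap\Gamma|/|\Gamma(2)|\gg1$. This density does not depend on
$\epsilon$. So for small $\epsilon$, Theorem~\ref{fk} gives $v$ and $u$ with
$v+u\sum x_jw_j\in S_h$ for all $x_j\in\{0,\dots,t\}$.

Put $v_j=uw_j$ for $1\le j\le d-1$. If $r=d-1$, then $v\notin E_h$, and we take
$v_0=v$. If $r=d$, then one of $v$ and $v+uw_d$ lies outside the span of
$v_1,\dots,v_{d-1}$, and we take it as $v_0$.
\end{proof}

The last step is to move the hyperplane. There are $\gg mq^{d-1}$ good pairs,
and $\mathbb F_q^{d+1}$ has $O(q^{2d-2})$ subspaces of codimension two. So some
$W$ forms a good pair with
\[
\gg\frac m{q^{d-1}}\gg\Bigl(\frac qk\Bigr)^{d+1}\Bigl(\frac n{q^2}\Bigr)^d
\gg_\epsilon|L_W(2)|^d
\]
hyperplanes. For each of them choose one basis as in Lemma~\ref{frame}. These
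bases form a set $\mathcal S\subset L_W(1)^d$, and different elements of
$\mathcal S$ span different hyperplanes.

Let $N'$ be large in terms of $\epsilon$ and $t$. If $\alpha$ is small, then
$n/q^2$ is so large that $|L(1/(2N'))|>q^2$. So there is a nonzero
$w\in L_W(1/N')$. Consider the grid
\[
\{(a_0w,\dots,a_{d-1}w):0\le a_j<N'\}\subset L_W(1)^d.
\]
Averaging over its translates by $L_W(2)^d$, we find one in which $\mathcal S$
has density $\gg_\epsilon1$. By Theorem~\ref{fk}, with $2t$ in place of $t$,
there are $v_0,\dots,v_{d-1}$ and a nonzero multiple $w'$ of $w$ such that
\[
(v_0+a_0w',\dots,v_{d-1}+a_{d-1}w')\in\mathcal S
\quad\text{for all integers }|a_j|\le t.
\]
These bases span different hyperplanes, so $v_0,\dots,v_{d-1},w'$ is a basis of
$\R^{d+1}$. Give the point represented by $v_0+\sum x_jv_j+yw'$ the affine
coordinates $(x_1,\dots,x_{d-1},y)$. Then the basis displayed above spans the
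hyperplane (\ref{ex}), which therefore belongs to $H$. By Lemma~\ref{frame},
its points with $x_j\in\{0,\dots,t\}$ belong to $P$. This is a projective image
of $\mathcal G_t$, and Theorem~\ref{local} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The standard example is rational. It attains (\ref{et}) with a constant that
depends only on $d$, and with $\alpha$ and $k/\sqrt n$ as small as we please.
So every unavoidable configuration has a rational realization.

Conversely, take a rational configuration. Choose rational affine coordinates
in which all its points are finite and all its hyperplanes have the form
(\ref{ex}). Scale and translate the $x_j$ so that they are nonnegative integers
at its points. Then scale $y$ so that its values at the points, and all the
coefficients $a_j$, are integers. The configuration is now contained in
$\mathcal G_t$ for some $t$, and Theorem~\ref{local} applies. For the last
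statement, take rational points in general position together with all the
hyperplanes they span.
\end{proof}

\end{document}
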